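\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Cred}{C^*_{\mathrm{red}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The $K$-theory of tree almost automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $K$-theory of the group $C^*$-algebras of the Neretin groups. The group $K_1$ vanishes, and $K_0$ is free abelian on the
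Haar idempotents of an explicit family of compact open subgroups. It follows that the reduced $C^*$-algebras of the Neretin groups
$\calN_p$, for $p$ prime, are pairwise not stably isomorphic. The proof identifies the equivariant chain complex of the classifying space for
proper actions of any tree almost automorphism group with a twisted Hochschild complex.
\end{abstract}

\maketitle

\section{Introduction}

The Neretin groups $\calN_q$ are simple locally compact groups~\cite{kapoudjian} without lattices~\cite{bcgm}. Their operator algebras
are unlike those of the $p$-adic reductive groups. The group von Neumann algebra is a factor~\cite{morando}, and the reduced $C^*$-algebra
was recently shown to be simple with a unique trace~\cite{cstar}.

They belong to the family of \emph{tree almost automorphism groups} $\calA^D_{qr}$, where $q\ge2$, $r\ge1$ and $D\le\Sym(q)$
(Subsection~\ref{sub:review}). We write $\calA_{qr}$ if $D=\Sym(q)$, so that $\calN_q\cong\calA_{q2}$. Sauer and Thumann~\cite{st} proved that
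$\calA^D_{qr}$ has a contractible proper smooth CW-complex of finite type. They also observed that no such complex can be a classifying space for
the family of compact open subgroups. It is this classifying space that governs the $K$-theory of the group.

Our goal is to compute the equivariant homology of the classifying space, with coefficients in representation rings, and from it the
$K$-theory of the group $C^*$-algebra. To our knowledge, neither was known for any Neretin group.
\medskip

Let $W$ be the infinitely iterated wreath product of $D$. For every $n\ge1$ with $n\equiv r\bmod q-1$, a decomposition of the boundary into $n$
pieces gives a compact open subgroup $W\wr\Sym(n)$ of $\calA^D_{qr}$, which is well defined up to conjugacy (Lemma~\ref{lem:orbits}).

\begin{defn}
For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of such an $n$, let
\[K_\lambda=(W\wr\Sym(\lambda_1))\times\dots\times(W\wr\Sym(\lambda_k))\le W\wr\Sym(n).\]
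Let $e_\lambda\in\Cred(\calA^D_{qr})$ be the projection given by the Haar probability measure of $K_\lambda$. We denote by $\Pi_{qr}$ the set of
partitions of positive integers $n\equiv r\bmod q-1$ that have no part divisible by $q$.
\end{defn}

The following is the main result. It is proved in Subsection~\ref{sub:conclusion}.

\begin{theorem}\label{thm:main}
For all $q\ge2$ and $r\ge1$ we have
\[K_0\big(\Cred(\calA_{qr})\big)=\bigoplus_{\lambda\in\Pi_{qr}}\bbZ\cdot[e_\lambda]\qquad\text{and}\qquad K_1\big(\Cred(\calA_{qr})\big)=0.\]
The same holds for the full group $C^*$-algebra.
\end{theorem}

For $\calN_2$, the basis is indexed by the non-empty partitions into odd parts. As abstract groups, the $K$-groups do not depend on $q$.
Their pairing with the Plancherel trace $\tau$ does.

\begin{cor}\label{cor:trace}
If $q$ is a power of a prime $p$, then the range of $\tau$ on $K_0(\Cred(\calA_{qr}))$ is, up to scaling, the group $\bbZ_{(p)}$ of rational numbers
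with denominator prime to $p$. If $q$ is not a prime power, then it is $\bbQ$ up to scaling. This range determines the pair $(K_0,\tau)$ up to
isomorphism and scaling.
\end{cor}

The next corollary, and nothing else in this paper, uses the unique trace property from the preprint~\cite{cstar}.

\begin{cor}\label{cor:noniso}
If $q$ is a power of a prime $p$ and $q'$ is not a power of $p$, then $\Cred(\calA_{qr})$ and $\Cred(\calA_{q'r'})$ are not stably isomorphic. In particular,
the simple $C^*$-algebras $\Cred(\calN_p)$, for $p$ prime, are pairwise not stably isomorphic.
\end{cor}

There is also a consequence for smooth representations. Let $\calH$ be the Hecke algebra of locally constant, compactly supported functions on $\calA_{qr}$.

\begin{cor}\label{cor:smooth}
Let $\rho$ be a finite-dimensional smooth complex representation of a compact open subgroup of $\calA_{qr}$. In $K_0(\calH)$, the representation
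compactly induced from $\rho$ is a unique integral combination of the permutation representations $\bbC[\calA_{qr}/K_\lambda]$ with $\lambda\in\Pi_{qr}$.
\end{cor}

Theorem~\ref{thm:main} is a case of a result for arbitrary $D$. Let $\Lambda=\bbZ[h_1,h_2,\dots]$ be the ring of symmetric functions, with
power sums $p_n$, and put $h_\lambda=h_{\lambda_1}\cdots h_{\lambda_k}$. Let
\[Z_D=\frac1{|D|}\sum_{\sigma\in D}\ \prod_{\gamma\text{ cycle of }\sigma}p_{|\gamma|}\ \in\Lambda\]
be the cycle index of $D$, and write $f[g]$ for plethysm. Let $I_D\subset\Lambda$ be the ideal generated by the elements $h_n[Z_D]-h_n$ with $n\ge1$.
Let $Q^D_{qr}\subset\Lambda/I_D$ be the subgroup generated by the images of the homogeneous elements of positive degree $\equiv r\bmod q-1$.

\begin{theorem}\label{thm:general}
There is a homomorphism $\Theta\colon Q^D_{qr}\to K_0(\Cred(\calA^D_{qr}))$ with $\Theta(h_\lambda)=[e_\lambda]$, and the following hold.
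\begin{enumerate}
\item $\Theta\otimes\bbQ$ is an isomorphism, and $K_1(\Cred(\calA^D_{qr}))$ is a torsion group.
\item Suppose that $D$ has $c>0$ conjugacy classes of $q$-cycles, and let $S=\bbZ[1/c]$. Then $\Theta\otimes S$ is an isomorphism,
$K_0(\Cred(\calA^D_{qr}))\otimes S$ is the free $S$-module on the classes $[e_\lambda]$ with $\lambda\in\Pi_{qr}$, and $K_1(\Cred(\calA^D_{qr}))\otimes S=0$.
\end{enumerate}
The same holds for the full group $C^*$-algebra.
\end{theorem}

The geometry in Subsections~\ref{sub:complex} and~\ref{sub:props} is not new. The complex of elementary simplices is due to Stein~\cite{stein} and
Brown~\cite{brown}, and the proper cocycle to Farley~\cite{farley} and Hughes~\cite{hughes}. Proper cubical actions of Neretin groups are
constructed in~\cite{glu}. We include the short proofs because we need them for every $D$.

The closest earlier result is that of Szymik and Wahl~\cite{sw}. They compute the ordinary homology of the Higman--Thompson groups by equalizing
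multiplication by $q$ with the identity on the sphere spectrum. Our Proposition~\ref{prop:chain} is an analogue of this for representation rings.
In the non-discrete case one also has to deal with the infinitely many irreducible representations of $W$. We show in
Proposition~\ref{prop:cancel} that all of them except the trivial one cancel in homology.

\begin{remark}
Two questions are left open. If $c\neq1$, we do not determine the integral $K$-theory, although the $E^2$-term of the relevant spectral sequence is
identified for every $D$ in~\eqref{eq:final}. We also do not show that the classes in Corollary~\ref{cor:smooth} generate the algebraic
$K$-group $K_0(\calH)$. They span a direct summand of it.
\end{remark}

\section{Notions and methods from equivariant $K$-homology}

\subsection{Chamber homology}

Let $G$ be a second countable totally disconnected locally compact group. For a compact group $K$ we denote by $R(K)=K_0(C^*(K))$ the free abelian group
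on its irreducible continuous complex representations.

\begin{defn}
An \emph{ordered $G$-complex} is a locally finite simplicial complex $X$ with a simplicial $G$-action whose vertex stabilizers are compact and open,
together with a $G$-invariant partial order on the vertices that is total on each simplex.
\end{defn}

The \emph{chamber homology} $H_*(G,X)$ of such a complex~\cite[Section~6]{bch} is the homology of the complex of coinvariants
\[C_p(G,X)=\Big(\bigoplus_{\dim\sigma=p}R(G_\sigma)\Big)_G,\qquad \partial|_{R(G_\sigma)}=\sum_{i=0}^p(-1)^i\Ind_{G_\sigma}^{G_{d_i\sigma}}.\]
Here $d_i\sigma$ is the face obtained by omitting the $i$-th vertex. Inner automorphisms act trivially on $R(G_\sigma)$. Hence $C_p(G,X)$ has one summand
$R(G_\sigma)$ for each orbit of $p$-simplices.

\subsection{The assembly map}

Recall that $G$ has the \emph{Haagerup property} if it admits a continuous, metrically proper action by affine isometries on a Hilbert space. For such $G$,
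Higson and Kasparov~\cite{hk} proved that the assembly map $K^G_*(\underline EG)\to K_*(\Cred(G))$ is an isomorphism, and that
$C^*(G)\to\Cred(G)$ induces an isomorphism in $K$-theory. Here $K^G_*$ is equivariant $K$-homology with $G$-compact supports, and $\underline EG$
is the universal proper $G$-space.

\begin{prop}\label{prop:assembly}
Let $G$ have the Haagerup property, and let $X$ be an ordered $G$-complex such that $X^K$ is contractible for every compact subgroup $K$. The inclusions
$C^*(G_x)\subset\Cred(G)$ for the vertices $x$ induce a homomorphism
\[\Theta\colon H_0(G,X)\to K_0(\Cred(G)).\]
If $S\subset\bbQ$ is a subring with $H_p(G,X)\otimes S=0$ for all $p>0$, then $\Theta\otimes S$ is an isomorphism and $K_1(\Cred(G))\otimes S=0$.
\end{prop}

\begin{proof}
The product $X\times X$ is a $G$-CW-complex with compact open isotropy groups. These groups have contractible fixed point sets in $X$. By induction over the skeleta,
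the two projections $X\times X\to X$ are therefore $G$-homotopic. Since every compact subgroup fixes a point, $X$ is a model of $\underline EG$
\cite[Proposition~1.8]{bch}.

For a compact open subgroup $K$, the group $K^G_j(G/K)$ is $R(K)$ for even $j$ and zero for odd $j$. A projection $G/K\to G/L$ induces the induction map, and the assembly
map of $G/K$ is induced by $C^*(K)\subset\Cred(G)$. So the skeletal filtration gives a spectral sequence with $E^2_{pj}=H_p(G,X)$ for even $j$ and $E^2_{pj}=0$ for
odd $j$. It converges to $K^G_*(X)\cong K_*(\Cred(G))$, because $K^G_*(X)$ is the colimit over the $G$-finite subcomplexes. Its edge map is $\Theta$.
After tensoring with the flat module $S$, only the column $p=0$ remains.
\end{proof}

\section{Symmetric functions and Hochschild homology}

\subsection{Twisted Hochschild homology}\label{sub:hh}

Let $A=\bigoplus_{n\ge0}A_n$ be a commutative graded ring with $A_0=\bbZ$ whose graded pieces are free abelian. Put $A_+=\bigoplus_{n>0}A_n$. Let $\varphi$ be a ring
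endomorphism with $\varphi(A_n)\subset A_{qn}$. Define $C_p(A,\varphi)=A\otimes A_+^{\otimes p}$ and
\begin{equation}\label{eq:boundary}
\begin{split}
b(a_0\otimes\dots\otimes a_p)={}&a_0\varphi(a_1)\otimes a_2\otimes\dots\otimes a_p\\
&+\sum_{i=1}^{p-1}(-1)^ia_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_p\\
&+(-1)^pa_pa_0\otimes a_1\otimes\dots\otimes a_{p-1}.
\end{split}
\end{equation}
This is the normalized Hochschild complex of $A$ with coefficients in the bimodule $A_\varphi$, which is $A$ with the right action twisted by $\varphi$. Its homology is
\[\HH_*(A,\varphi)=\operatorname{Tor}^{A\otimes A}_*(A_\varphi,A),\]
see~\cite[Section~1.1]{loday}. In particular, $\HH_0(A,\varphi)$ is the quotient of $A$ by the ideal generated by all $\varphi(a)-a$.

The boundary map preserves the total degree modulo $q-1$, and it preserves positivity of the total degree. Let $C_*(A,\varphi)_{(r)}$ be the subcomplex spanned by the tensors of positive total degree
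$\equiv r\bmod q-1$, and let $\HH_*(A,\varphi)_{(r)}$ be its homology. Then
\begin{equation}\label{eq:split}
C_*(A,\varphi)=\bbZ\oplus\bigoplus_{r=1}^{q-1}C_*(A,\varphi)_{(r)}.
\end{equation}

\begin{remark}\label{rem:koszul}
Let $A=\bbZ[T]$ be a polynomial ring on a possibly infinite set $T$. The Koszul complex of the elements $t\otimes1-1\otimes t$ is a free resolution of $A$ over $A\otimes A$.
Hence $\HH_*(A,\varphi)$ is the homology of the Koszul complex of the family $(\varphi(t)-t)_{t\in T}$ over $A$. Likewise, $\HH_*(A,\varphi)\otimes\bbQ$ can be computed from any
system of polynomial generators of $A\otimes\bbQ$.
\end{remark}

\subsection{Representations of wreath products}\label{sub:wreath}

Fix $D\le\Sym(q)$. Let $W_0=\{1\}$ and $W_d=W_{d-1}^q\rtimes D$. Let $W=\varprojlim W_d$, and let $U_d$ be the kernel of $W\to W_d$. Then
\begin{equation}\label{eq:selfsimilar}
W=W^q\rtimes D\qquad\text{and}\qquad U_d=(U_{d-1})^q\quad\text{for }d\ge1.
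\end{equation}
From now on,
\[A=\bigoplus_{n\ge0}R\big(W\wr\Sym(n)\big),\]
with the product given by induction from $(W\wr\Sym(m))\times(W\wr\Sym(n))$ to $W\wr\Sym(m+n)$.

Let $A^{(d)}\subset A$ be the subring defined in the same way for the finite group $W_d$. It is the polynomial ring on the classes $h_n(\pi)=[\pi^{\otimes n}]$, where $n\ge1$ and $\pi$ runs through the
irreducible representations of $W_d$ \cite[Chapter~I, Appendix~B]{macdonald}. Every irreducible continuous representation of $W\wr\Sym(n)$ factors through some $W_d\wr\Sym(n)$. Thus
\[A=\bigcup_dA^{(d)},\qquad A^{(0)}=\Lambda,\qquad A^{(d)}=A^{(d-1)}[T_d],\]
where $T_d$ consists of those $h_n(\pi)$ for which $\pi$ factors through $W_d$ but not through $W_{d-1}$.

By~\eqref{eq:selfsimilar} there is an open embedding
\begin{equation}\label{eq:embedding}
W\wr\Sym(n)=W^{qn}\rtimes\big(D\wr\Sym(n)\big)\ \le\ W\wr\Sym(qn).
\end{equation}
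Let $\varphi\colon A\to A$ be given by induction along these embeddings. It is a ring homomorphism: by induction in stages, both $\varphi(ab)$ and $\varphi(a)\varphi(b)$ are
induced from the exterior tensor product of $a$ and $b$.

\begin{lemma}\label{lem:depth}
We have $\varphi(A^{(d)})\subset A^{(d-1)}$ for $d\ge1$, and $\varphi(f)=f[Z_D]$ for $f\in\Lambda$.
\end{lemma}

\begin{proof}
The subgroup $(U_d)^n=(U_{d-1})^{qn}$ is normal in both groups in~\eqref{eq:embedding}. If it acts trivially in a representation, then it acts trivially in the induced representation.
This proves the first claim.

Let $V$ be a representation of $\Sym(n)$ and put $M=\bbC[\Sym(q)/D]$. Then
\[\varphi(V)=\Ind_{D\wr\Sym(n)}^{\Sym(qn)}V=\Ind_{\Sym(q)\wr\Sym(n)}^{\Sym(qn)}\big(V\otimes M^{\otimes n}\big).\]
The right-hand side is the plethysm of $V$ with $M$ \cite[Chapter~I, Appendix~A]{macdonald}, and the symmetric function of $M$ is $Z_D$.
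\end{proof}

\begin{prop}\label{prop:cancel}
The inclusion $\Lambda\subset A$ induces isomorphisms
\[\HH_*(\Lambda,\varphi)_{(r)}\cong\HH_*(A,\varphi)_{(r)}.\]
\end{prop}

\begin{proof}
For $t\in T_d$ with $d\ge1$, put $t'=\varphi(t)-t$. Since $\varphi(t)\in A^{(d-1)}$, the elements $t'$ with $t\in T_d$ are again polynomial generators of $A^{(d)}$ over $A^{(d-1)}$.
Hence $A=\Lambda\otimes\bbZ[T']$, where $T'$ is the set of all $t'$.

We apply Remark~\ref{rem:koszul} to the generators $\{h_n\}\cup\bigcup_{d\ge1}T_d$ of $A$. The resulting Koszul complex is the tensor product over $\bbZ$ of two complexes. The first is the Koszul complex of
$(\varphi(h_n)-h_n)_n$ over $\Lambda$, which computes $\HH_*(\Lambda,\varphi)$. The second is the Koszul complex of the variables of $\bbZ[T']$, into which $\bbZ$ includes by a chain homotopy equivalence.
So $\HH_*(\Lambda,\varphi)\to\HH_*(A,\varphi)$ is an isomorphism. It respects~\eqref{eq:split} because $\Lambda$ is a graded subring of $A$.
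\end{proof}

\subsection{The plethystic relations}

By Lemma~\ref{lem:depth} we have $\HH_0(\Lambda,\varphi)=\Lambda/I_D$ and $\HH_0(\Lambda,\varphi)_{(r)}=Q^D_{qr}$. By the definition of plethysm,
\begin{equation}\label{eq:powersums}
\varphi(p_n)=\frac1{|D|}\sum_{\sigma\in D}\ \prod_{\gamma\text{ cycle of }\sigma}p_{n|\gamma|}.
\end{equation}

\begin{prop}\label{prop:rational}
For every $D$ and every $p>0$ we have $\HH_p(\Lambda,\varphi)\otimes\bbQ=0$.
\end{prop}

\begin{proof}
We use the generators $p_n$ of $\Lambda\otimes\bbQ$. Put $g_n=\varphi(p_n)-p_n$. By~\eqref{eq:powersums}, it involves only the variables $p_m$ with $m\ge n$. As a polynomial in $p_n$ it has degree $q$
and leading coefficient $1/|D|$, which comes from $\sigma=1$.

Let $n\le N$. The quotient of $\Lambda\otimes\bbQ$ by $g_{n+1},\dots,g_N$ is a polynomial ring in $p_n$ over a subring, and $g_n$ has invertible leading coefficient in it. So $g_N,g_{N-1},\dots,g_1$ is a regular
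sequence, and its Koszul complex has no homology in positive degrees. Now take the colimit over $N$.
\end{proof}

\begin{prop}\label{prop:integral}
Suppose that $D$ has $c>0$ conjugacy classes of $q$-cycles, and let $S=\bbZ[1/c]$. Then $\HH_p(\Lambda,\varphi)\otimes S=0$ for $p>0$, and $Q^D_{qr}\otimes S$ is the free $S$-module
on the $h_\lambda$ with $\lambda\in\Pi_{qr}$.
\end{prop}

\begin{proof}
A $q$-cycle generates its own centralizer in $\Sym(q)$. Hence $D$ contains exactly $c|D|/q$ cycles of length $q$. We compute in $\Lambda\otimes\bbQ$ modulo products of elements of positive degree, which
form a $\varphi$-invariant ideal. There we have $h_n\equiv p_n/n$, and~\eqref{eq:powersums} gives
\[\varphi(h_n)\equiv\frac1n\,\varphi(p_n)\equiv\frac c{qn}\,p_{qn}\equiv c\,h_{qn}.\]
Since $\varphi(h_n)\in\Lambda$ is homogeneous of degree $qn$, it follows that
\[f_n:=\varphi(h_n)-h_n\ \in\ c\,h_{qn}+\bbZ[h_1,\dots,h_{qn-1}].\]
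So replacing every $h_{qn}$ by $f_n$ is a triangular change of variables over $S$. In other words, the $f_n$ together with the $h_m$ for $q\nmid m$ are polynomial generators of $\Lambda\otimes S$.
The Koszul complex of $(f_n)_n$ over $\Lambda\otimes S$ is therefore a resolution of
\[(\Lambda/I_D)\otimes S=S[\,h_m: q\nmid m\,].\]
The ideal $I_D$ lies in $\Lambda_+$ and is homogeneous for the degree modulo $q-1$. Thus $Q^D_{qr}\otimes S$ is spanned by the non-constant monomials of degree $\equiv r\bmod q-1$.
\end{proof}

\section{Tree almost automorphism groups}

\subsection{Review of tree almost automorphism groups}\label{sub:review}

Let $B=\{1,\dots,q\}^{\mathbb N}$ be the boundary of the rooted $q$-regular tree. The group $W$ acts on $B$ as the group of tree automorphisms all of whose local permutations lie in $D$.
For a finite word $u$, let $s_u\colon B\to B$ be the map $\xi\mapsto u\xi$. The sets $s_u(B)$ are the \emph{balls} of $B$. A \emph{$D$-admissible similarity} is a map between balls of the form
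$s_u\circ w\circ s_v^{-1}$ with $w\in W$. We use the same terms for a disjoint union $nB$ of $n$ copies of $B$.

\begin{defn}[see~\cite{st}]
The group $\calA^D_{qr}$ consists of the homeomorphisms of $rB$ that are locally $D$-admissible similarities. It carries the group topology in which $W^r$ is a compact open subgroup.
\end{defn}

The subgroup $W^r$ has countable index, so $\calA^D_{qr}$ is second countable. We fix $q$, $r$, $D$ and write $G=\calA^D_{qr}$.

\subsection{Boxes and subdivisions}\label{sub:complex}

\begin{defn}\leavevmode
\begin{itemize}
\item A \emph{chart} is an injective map $\alpha\colon B\to rB$ that is locally a $D$-admissible similarity.
\item A \emph{box} is a class $[\alpha]=\alpha\circ W$ of charts. Its \emph{support} is $\alpha(B)$.
\item The \emph{children} of $[\alpha]$ are the boxes $[\alpha\circ s_i]$ for $i=1,\dots,q$. Its \emph{descendants} are the boxes $[\alpha\circ s_u]$ for all words $u$, including the empty word.
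By~\eqref{eq:selfsimilar} these sets do not depend on the choice of $\alpha$.
\item A \emph{subdivision} is a finite set of boxes whose supports partition $rB$. Its cardinality is called its \emph{level}.
\item To \emph{split} a box of a subdivision means to replace it by its children.
\end{itemize}
\end{defn}

For a subdivision $x$, let $M(x)$ be the set of all descendants of its boxes. This is a forest in which descent is the same as inclusion of supports. Write $x\le y$ if $y\subset M(x)$, that is,
if $y$ is obtained from $x$ by finitely many splittings. The resulting poset $\calP$ is the opposite of the poset of the same name in~\cite{st}. The group $G$ acts on it by composition.

A pair $x\le y$ is \emph{elementary} if $y$ is obtained by splitting some of the boxes of $x$ once. Let $X$ be the simplicial complex whose simplices are the chains $x_0<\dots<x_p$ in $\calP$ for which
$x_0\le x_p$ is elementary.

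\begin{lemma}\label{lem:common}
Let $x_1,\dots,x_k$ be subdivisions. Then $M=\bigcap_iM(x_i)$ is cofinite in each $M(x_i)$. The boxes in $M$ with maximal support form a subdivision $z$, which is obtained from $x_i$ by splitting
exactly the boxes in $M(x_i)\setminus M$.
\end{lemma}

\begin{proof}
Choose charts for the boxes of two subdivisions $x$ and $y$, and let $\alpha$ be one of the charts for $x$. The transition maps are locally $D$-admissible similarities. By compactness, for every long enough word $v$ there are a chart $\beta$ for $y$,
a word $u$ and $w\in W$ with $\alpha\circ s_v=\beta\circ s_u\circ w$. So $M(x)\setminus M(y)$ is finite, which gives the first claim. The second follows because $M$ is closed under passing to children.
\end{proof}

\begin{lemma}\label{lem:orbits}
The levels of subdivisions are exactly the positive integers $n\equiv r\bmod q-1$. The group $G$ acts transitively on the subdivisions of level $n$, with compact open stabilizers isomorphic to $W\wr\Sym(n)$.
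The complex $X$ is an ordered $G$-complex.
\end{lemma}

\begin{proof}
The $r$ summands of $rB$ form a subdivision. A splitting raises the level by $q-1$, so all levels are congruent to $r$ by Lemma~\ref{lem:common}. Conversely, any $q$ boxes $[\alpha_1],\dots,[\alpha_q]$ of a subdivision
are the children of the box $[\alpha]$ defined by $\alpha\circ s_i=\alpha_i$. So every positive $n\equiv r$ occurs. Since $W^q\le W$, the box $[\alpha]$ depends only on the ordered tuple of the boxes $[\alpha_i]$. Hence at most $q!$ boxes have a given set
of children, and $X$ is locally finite.

An ordering of a subdivision $x$ of level $n$ and a choice of charts give a homeomorphism $\alpha_x\colon nB\to rB$ that is locally a $D$-admissible similarity. If $y$ also has level $n$, then $\alpha_y\alpha_x^{-1}\in G$ maps
$x$ to $y$. The stabilizer of $x$ is $\alpha_x(W\wr\Sym(n))\alpha_x^{-1}$.

Let $W^x\cong W^n$ be the subgroup that fixes each box of $x$. If $y$ arises from $x$ by one splitting, then $W^y\le W^x$ is an open subgroup of index $|D|$ by~\eqref{eq:selfsimilar}, and the product topologies agree.
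Lemma~\ref{lem:common} connects $x$ to the standard subdivision by splittings and their inverses. So $W^x$ is a compact open subgroup of $G$ that carries the product topology.
\end{proof}

The identification $G_x\cong W\wr\Sym(n)$ depends on the ordering and the charts only up to an inner automorphism. Hence $R(G_x)$ is canonically the group $A_n$ of Subsection~\ref{sub:wreath}.

\subsection{Properties of the complex}\label{sub:props}

\begin{prop}\label{prop:contractible}
For every compact subgroup $K\le G$, the fixed point set $X^K$ is contractible.
\end{prop}

\begin{proof}
Each $K$-orbit in $\calP$ is finite. Lemma~\ref{lem:common}, applied to one orbit, gives a $K$-fixed subdivision $z$. The subdivisions obtained from $z$ by splitting all boxes $k$ times are $K$-fixed, and they are cofinal in $\calP$ by the same lemma.
So the poset $\calP^K$ is directed, and its order complex $|\calP^K|$ is contractible.

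The vertices of a simplex have distinct levels. Thus $X^K$ is the subcomplex of $|\calP^K|$ formed by the elementary chains. We obtain $|\calP^K|$ from $X^K$ by attaching the closed intervals $|[x,y]|$ of $\calP^K$ for the non-elementary pairs $x<y$,
in order of increasing difference of levels. The cone $|[x,y]|$ is attached along $|[x,y)|\cup|(x,y]|$, which is the suspension of the open interval $|(x,y)|$. It suffices to show that this open interval is contractible.

For $v\in(x,y]$, let $v^\circ$ be obtained from $x$ by splitting once each box that does not belong to $v$. Then $v^\circ$ is $K$-fixed, $x<v^\circ\le v$, and $v\mapsto v^\circ$ preserves the order. Since $x<y$ is not elementary,
we have $y^\circ\in(x,y)$. The inequalities $v\ge v^\circ\le y^\circ$ now contract $|(x,y)|$ to the point $y^\circ$.
\end{proof}

\begin{prop}\label{prop:haagerup}
The group $G$ has the Haagerup property.
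\end{prop}

\begin{proof}
Every box belongs to a subdivision, so $G$ acts on the set of boxes with open stabilizers. Fix a subdivision $x$. By Lemma~\ref{lem:common}, the formula $\beta(g)=1_{M(gx)}-1_{M(x)}$ defines a locally constant cocycle with values in the $\ell^2$-space of
this set. If $\|\beta(g)\|^2\le N$, then the same lemma shows that $x$ and $gx$ are joined in $X$ by an edge path of length at most $N$. Since $X$ is locally finite and $G_x$ is compact, these $g$ form a compact set. So $\beta$ is proper.
\end{proof}

\subsection{The equivariant chain complex}

\begin{prop}\label{prop:chain}
There is an isomorphism of chain complexes
\[C_*(G,X)\cong C_*(A,\varphi)_{(r)}\]
which in degree $0$ is given by the identifications $R(G_x)=A_n$.
\end{prop}

\begin{proof}
Let $\sigma=(x_0<\dots<x_p)$ be a simplex of $X$. Every box that is split along $\sigma$ belongs to $x_0$. For $1\le i\le p$, let $y_i\subset x_0$ be the set of boxes that are split in passing from $x_{i-1}$ to $x_i$. Let $y_0$ be the set of the remaining boxes of $x_0$.
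In this way, the $p$-simplices correspond bijectively to the subdivisions $x_0$ with a decomposition
\[x_0=y_0\sqcup y_1\sqcup\dots\sqcup y_p,\qquad y_1,\dots,y_p\neq\emptyset.\]
Put $n_i=|y_i|$. By Lemma~\ref{lem:orbits}, the orbit of $\sigma$ is determined by $(n_0,\dots,n_p)$. The tuples that occur are those with $n_0\ge0$ and $n_1,\dots,n_p\ge1$ whose sum is positive and congruent to $r$. Moreover,
\[G_\sigma=\prod_{i=0}^pW\wr\Sym(n_i),\qquad\text{so that}\qquad R(G_\sigma)=A_{n_0}\otimes\dots\otimes A_{n_p}.\]
This identifies $C_p(G,X)$ with $C_p(A,\varphi)_{(r)}$.

It remains to compare the face maps for $p\ge1$. Let $y_1'$ be the set of children of the boxes in $y_1$. The faces of $\sigma$ correspond to the following decompositions:
\begin{align*}
d_0\sigma&:\quad(y_0\sqcup y_1',\ y_2,\ \dots,\ y_p),\\
d_i\sigma&:\quad(y_0,\ \dots,\ y_i\sqcup y_{i+1},\ \dots,\ y_p)\qquad\text{for }0<i<p,\\
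d_p\sigma&:\quad(y_0\sqcup y_p,\ y_1,\ \dots,\ y_{p-1}).
\end{align*}
For $0<i<p$, induction from $G_\sigma$ to $G_{d_i\sigma}$ multiplies the tensor factors $a_i$ and $a_{i+1}$. For $i=p$ it multiplies $a_p$ and $a_0$. For $i=0$, the inclusion of stabilizers is the identity on the factors $2,\dots,p$. On the first two factors it is the composite
\begin{align*}
(W\wr\Sym(n_0))\times(W\wr\Sym(n_1))&\le(W\wr\Sym(n_0))\times(W\wr\Sym(qn_1))\\
&\le W\wr\Sym(n_0+qn_1),
\end{align*}
where the first inclusion is given by~\eqref{eq:embedding}. So induction sends $a_0\otimes a_1$ to $a_0\varphi(a_1)$. The alternating sum of these maps is~\eqref{eq:boundary}.
\end{proof}

\subsection{Conclusion of the proofs}\label{sub:conclusion}

Propositions~\ref{prop:chain} and~\ref{prop:cancel} give, for every $D$,
\begin{equation}\label{eq:final}
H_*(G,X)\cong\HH_*(\Lambda,\varphi)_{(r)},\qquad\text{and in particular}\qquad H_0(G,X)\cong Q^D_{qr}.
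\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
By Propositions~\ref{prop:contractible} and~\ref{prop:haagerup} we may apply Proposition~\ref{prop:assembly} to $X$. Together with~\eqref{eq:final} this defines $\Theta$. For a partition $\lambda$ of $n$, the element $h_\lambda\in A_n$ is the
representation of $W\wr\Sym(n)$ induced from the trivial representation of $K_\lambda$. Its class in $K_0(C^*(W\wr\Sym(n)))$ is that of $e_\lambda$. So $\Theta(h_\lambda)=[e_\lambda]$.

Parts (1) and (2) of Theorem~\ref{thm:general} now follow from Propositions~\ref{prop:rational} and~\ref{prop:integral}, respectively. The full $C^*$-algebra has the same $K$-theory by~\cite{hk}.
For $D=\Sym(q)$ we have $c=1$, which gives Theorem~\ref{thm:main}.
\end{proof}

From now on, $D=\Sym(q)$.

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Compact induction defines a map $C_0(G,X)\to K_0(\calH)$. By induction in stages it factors through $H_0(G,X)$. Its composite with $K_0(\calH)\to K_0(\Cred(G))$ is the isomorphism $\Theta$. So $H_0(G,X)$ embeds as a direct summand of
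$K_0(\calH)$, with basis the classes of $\bbC[G/K_\lambda]$ for $\lambda\in\Pi_{qr}$. Every compact open subgroup fixes a vertex of $X$. Hence the representation induced from $\rho$ lies in this summand.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Normalize the left Haar measure by $\mu(W^r)=1$. The proof of Lemma~\ref{lem:orbits} shows that
\[\mu(W^x)=(q!)^{-(n-r)/(q-1)}\]
for every subdivision $x$ of level $n$. In particular, all conjugates of $W^r$ have the same measure, so $G$ is unimodular. The Plancherel trace, given by $\tau(f)=f(1)$ on $\calH$, is then a densely defined lower semicontinuous trace on $\Cred(G)$.
It induces a homomorphism $K_0(\Cred(G))\to\bbR$. For a partition $\lambda$ of $n$ we have
\[\tau(e_\lambda)=\frac1{\mu(K_\lambda)}=\frac{(q!)^{(n-r)/(q-1)}}{\lambda_1!\cdots\lambda_k!}.\]
This is an integral multiple of $t_n=\tau(e_{(n)})$. By Theorem~\ref{thm:main}, the range of $\tau$ is therefore generated by the $t_n$ with $n\ge1$ and $n\equiv r\bmod q-1$.

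Let $\ell$ be a prime, and let $s(m)$ be the sum of the digits of $m$ in base $\ell$. Legendre's formula gives
\[(\ell-1)\,v_\ell(t_n)=s(n)-r-(n-r)\,\frac{s(q)-1}{q-1}.\]
If $q$ is not a power of $\ell$, then $s(q)\ge2$, and this tends to $-\infty$ as $n\to\infty$. If $q$ is a power of $\ell$, then it is bounded below. A non-zero subgroup of $\bbQ$ is determined by the infima of its $\ell$-adic valuations.
So the range is $p^a\bbZ_{(p)}$ for some $a\in\bbZ$ if $q$ is a power of the prime $p$, and it is $\bbQ$ otherwise.

For the last assertion, let $\tau\colon F\to\Gamma$ and $\tau'\colon F'\to\Gamma$ be surjections from free abelian groups of countably infinite rank onto a subgroup $\Gamma\le\bbQ$. Divide a basis of $F$ into pairs. The span of each pair has cyclic image,
so it has a rank one direct summand that lies in the kernel of $\tau$. Thus $F$ has a direct summand of infinite rank on which $\tau$ vanishes, and $(F,\tau)\cong(F\oplus F',\tau+0)$. Lifting $\tau'$ to a map $F'\to F$ shows that the latter pair is isomorphic to
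$(F\oplus F',\tau+\tau')$. By symmetry, $(F,\tau)\cong(F',\tau')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noniso}]
By~\cite{cstar}, every densely defined lower semicontinuous trace on $\Cred(\calA_{qr})$ is a multiple of the Plancherel trace. Such traces correspond bijectively to those on the stabilization, compatibly with the pairing with $K_0$.
So the range of $\tau$ on $K_0$ is, up to scaling, an invariant of stable isomorphism. By Corollary~\ref{cor:trace}, this range is $p$-divisible if and only if $q$ is not a power of $p$.
\end{proof}

\begin{remark}
For $q=2$ and $r=1$, the first two relations are $h_1=h_2$ and $h_2=h_4+h_2^2-h_1h_3$. They give
\[[e_{(4)}]=[e_{(1)}]-[e_{(1,1)}]+[e_{(3,1)}].\]
On taking traces this becomes $\frac13=1-2+\frac43$.
\end{remark}

\end{document}
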